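# A Lossy Kernel for the Rural Postman Problem with a Small Number of Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Rural Postman problem we look for a cheapest closed walk through a given set of *required* edges of a weighted undirected graph. Its standard parameter is the number $c$ of connected components formed by these edges. The problem is APX-hard, and it is unlikely to have a polynomial kernel for this parameter. Van Bevern, Fluschnik, and Tsidulko gave a *polynomial size approximate kernelization scheme* (PSAKS) that needs the number of odd-degree vertices as a second parameter, and asked whether $c$ alone suffices. We show that it does: in deterministic polynomial time, every instance can be reduced to one with $2^{O(1/\varepsilon)}\cdot c$ vertices while losing a factor of $1+\varepsilon$. The main ingredient is a vertex sparsifier for minimum-weight matchings. We also prove that no PSAKS exists if the weight of the required edges is left out of the objective, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

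## 1 Introduction

An instance of Rural Postman consists of a connected undirected graph $G=(V,E)$, non-negative edge weights $w$, and a non-empty multiset $R$ of *required* edges. A *tour* is a closed walk containing all of $R$, and the goal is a tour of minimum weight. The problem was introduced by Orloff [13] and is the basic model of arc routing, with applications such as snow plowing and waste collection.

Its difficulty is governed by the number $c$ of connected components of the graph formed by $R$. For $c=1$ it reduces to a minimum-weight perfect matching on the set $B$ of vertices that have odd degree in $R$ [5]. For unbounded $c$ it contains metric TSP and is therefore APX-hard. Frederickson [6] gave an $n^{O(c)}$-time algorithm. Gutin, Wahlström, and Yeo [8] gave a randomized fixed-parameter algorithm for polynomially bounded weights.

Less is known about preprocessing. Van Bevern, Fluschnik, and Tsidulko [1] showed that an exact kernel of size polynomial in $c$ would collapse the polynomial hierarchy. They therefore turned to the *lossy kernels* of Lokshtanov, Panolan, Ramanujan, and Saurabh [11], which may lose a factor of $1+\varepsilon$ (see Section 2.2). They reduced any instance to $2b+O(c/\varepsilon)$ vertices, where $b=|B|$, and left open whether there is a PSAKS for the parameter $c$ alone. To our knowledge theirs is still the best bound. It gives no reduction when most vertices have odd degree, which can happen already for $c=2$. Our main result answers their question.

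**Theorem 1.** *For every $\varepsilon\in(0,1]$, Rural Postman parameterized by $c$ has a deterministic $(1+\varepsilon)$-approximate kernel with $2^{O(1/\varepsilon)}\cdot c$ vertices and required edges, and with integer weights of at most $2^{O(1/\varepsilon)}\cdot c$. The reduction and the solution lifting run in polynomial time, with a degree independent of $\varepsilon$.*

The kernel can thus be written with $2^{O(1/\varepsilon)}c^2\log(2c)$ bits. As the exponent of $c$ does not depend on $\varepsilon$, the scheme is *size efficient* in the terminology of [11]. Solving the kernel exactly gives a deterministic approximation scheme for arbitrary weights.

**Corollary 2.** *A $(1+\varepsilon)$-approximate tour can be computed deterministically in time $2^{2^{O(1/\varepsilon)}c}$ plus a polynomial in the input size.*

The obstacle to Theorem 1 is the matching on $B$. A few edges between components can change this matching everywhere, and a kernel has to predict the new cost without storing $B$. We show that this is possible in every metric. Let $\tau(X)$ be the minimum weight of a perfect matching on $X$. An *$X$-join* is a multiset of edges whose set of odd-degree vertices is $X$.

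**Theorem 3.** *Let $(V,d)$ be a finite metric space, $B\subseteq V$ a set of even size, $\emptyset\neq N\subseteq V$, and $\varepsilon>0$. In polynomial time one can compute a set $U\supseteq N$ of at most $2e^{6/\varepsilon}|N|$ points, a set $S\subseteq U$, non-negative weights $\ell$ on the pairs of $U$, and a number $\Gamma\ge 0$ with the following property. For every $X\subseteq N$ of even size, the minimum $\ell$-weight $\tau_\ell(S\triangle X)$ of an $(S\triangle X)$-join on $U$ satisfies*
$$\tau(B\triangle X)\;\le\;\Gamma+\tau_\ell(S\triangle X)\;\le\;\tau(B\triangle X)+\varepsilon\,\tau(B).$$

One may also measure a tour by its *extra cost*, which is its weight minus $w(R)$. This makes no difference for exact algorithms, but it does for lossy kernels.

**Theorem 4.** *There is a constant $\alpha>1$ such that minimizing the extra cost has no $\alpha$-approximate kernel of size polynomial in $c$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

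### 1.1 Used techniques

We take our strategy from the work of Dvořák, Feldmann, Knop, Masařík, Toufar, and Veselý [3] on Steiner trees with few Steiner vertices. They get rid of terminals at the lowest available cost per terminal, and stop when the number of terminals is bounded in the parameter. Their loss is a bounded multiple of the cost per terminal reached by then, which is small compared to the optimum. What remains is handled by methods for few terminals.

Our terminals are the vertices of $B$. We get rid of all but $2t$ of them by a cheapest partial matching $M$, and the cost per terminal becomes the marginal cost $\delta$ of the last matched pair. Two things have to be done differently from [3].

First, we cannot commit to $M$. Consider many equally spaced points on a unit interval, matched consecutively at cost about $1/2$. Changing the parity of the two extreme points is almost free, since the matching can shift by one position. If the edges of $M$ were already bought, it would cost about $1$. We therefore keep $M$ revocable, by defining the distance between two vertices of the kernel as the cost of a cheapest alternating path.

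These distances ignore that several paths may compete for the same edges of $M$. However, no alternating path saves more than $\delta$. We use this to show that any $p$ paths can be merged into a forest, and then disentangled, at a total loss of only $6p\delta$.

Second, this loss grows with the number of remaining terminals, so our analysis does not work with a stopping threshold fixed in advance. We choose $t$ depending on the instance. The marginal costs sum to at most the weight of a perfect matching, while the harmonic series diverges. Hence there is a bounded $t$ for which the loss is negligible.

Theorem 4 is proved by a gap cross composition from 3-dimensional matching. It uses the identifier technique of Dom, Lokshtanov, and Saurabh [2], with codewords as identifiers.

### 1.2 Related work

Lenstra and Rinnooy Kan [10] proved that Rural Postman is NP-hard, and a Christofides-type algorithm gives a $3/2$-approximation [6]. Sorge, van Bevern, Niedermeier, and Weller [17] related the parameter $c$ in the directed problem to a matching problem with connectivity constraints.

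The work closest to ours is [1]. From it we take the idea of attaching the edges between components to a small set of well-spread vertices. That idea deals with the vertices of even degree, and our contribution is the treatment of $B$. Rounding the weights of a lossy kernel is done in both [1] and [11].

Negating the weights of an optimal join is a classical device that goes back to Guan [7]; see Sebő [16] and Schrijver [15, Chapter 29]. Theorem 3 resembles the cut-covering sets of Kratsch and Wahlström [9], which preserve all minimum cuts between given terminals exactly, but its proof is unrelated.

## 2 Preliminaries

### 2.1 Joins and tours

Graphs may have loops and parallel edges, and metrics may have zero distances. We write $+$ for the union of multisets, and $\mathrm{odd}(F)$ for the set of vertices of odd degree in $F$. We repeatedly use the following standard fact.

**Observation 5.** *Every $X$-join splits into cycles and $|X|/2$ paths whose ends pair up the vertices of $X$.*

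In a metric space, the minimum weight of an $X$-join is therefore $\tau(X)$. It can be computed in polynomial time [4].

Let $d$ be the shortest-path metric of $G$. A *link* is a pair of distinct vertices of $V(R)$, weighted by their distance. Take a tour, fix one traversal for each edge of $R$, and shortcut the stretches in between. This gives a $B$-join $D$ of links such that $R+D$ is connected and $w(R)+d(D)$ is at most the weight of the tour. Conversely, for each such $D$, an Euler tour of $R+D$ yields a tour of weight $w(R)+d(D)$. We denote the minimum weight of a tour by $\mathrm{opt}$.

### 2.2 Lossy kernels

An *$\alpha$-approximate kernel* [11] consists of two polynomial-time algorithms. The *reduction algorithm* maps an instance $I$ to an instance $I'$ whose size is bounded by a function of the parameter of $I$. The *solution lifting algorithm* turns any $\beta$-approximate solution of $I'$, for any $\beta\ge1$, into an $\alpha\beta$-approximate solution of $I$. A PSAKS provides a $(1+\varepsilon)$-approximate kernel of polynomial size for each fixed $\varepsilon>0$.

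## 3 Reducing the number of terminals of a matching

In this section, $(V,d)$ is a finite metric space partitioned into *parts* $V_1,\dots,V_q$. We are given a set $B\subseteq V$ of $b$ *terminals*, with an even number in each part. A subscript $i$ denotes the restriction of a vertex or edge set to $V_i$.

### 3.1 Algorithm description

Call a matching on $B$ *local* if each of its edges lies within a part. For $0\le j\le b/2$, let $\mu(j)$ be the minimum weight of a local matching that leaves exactly $2j$ terminals unmatched. It is computed by one perfect matching computation, after adding $2j$ dummy vertices joined to all terminals at weight zero. Set $\mu(b/2+1)=0$.

The algorithm receives a number $\Lambda\ge\mu(0)$, an accuracy $\eta>0$, and an integer $h_0\ge1$. It finds the smallest $t\ge0$ such that
$$\mu(t)-\mu(t+1)\le\frac{\eta\Lambda}{h_0+t}.$$
Such a $t$ exists, since the left side is zero for $t=b/2$. We set
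$$h=h_0+t\qquad\text{and}\qquad\delta=\eta\Lambda/h.$$
The algorithm returns a local matching $M$ attaining $\mu(t)$. Let $A$ be the set of matched terminals, and let $S=B\setminus A$.

For a set $X\subseteq V_i$ of even size, the cost of changing the parities on $X$ is
$$g_i(X)=\tau(A_i\triangle X)-\tau(A_i).$$
We abbreviate $g_i(\{u,v\})$ to $g_i(u,v)$.

### 3.2 Analysis

We begin with the consequences of the stopping rule.

**Lemma 6.** *We have $h\le e^{1/\eta}h_0$. Moreover, $d(M_i)=\tau(A_i)$ for every $i$, and $g_i(u,v)\ge-\delta$ for all distinct $u,v\in A_i$.*

*Proof.* The first claim is clear for $t=0$. If $t>0$, then $\Lambda\ge\mu(0)>0$, and the stopping condition fails for all $j<t$. Hence
$$\Lambda\ge\mu(0)-\mu(t)>\eta\Lambda\sum_{j=0}^{t-1}\frac1{h_0+j}\ge\eta\Lambda\ln\frac h{h_0}.$$
The matching $M_i$ is a cheapest perfect matching on $A_i$, since otherwise $M$ could be improved. Replacing $M_i$ by a cheapest perfect matching on $A_i\setminus\{u,v\}$ shows that $\mu(t+1)\le\mu(t)+g_i(u,v)$. The last claim now follows from the choice of $t$. ∎

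For the next three lemmas we fix a part $V_i$ and write $g=g_i$. Let $H$ be the following graph on $V_i$ with signed weights $\sigma$. Any two vertices $u\neq v$ are joined by a *positive* edge of weight $d(u,v)$. In addition, each $uv\in M_i$ gives a *negative* edge of weight $-d(u,v)$. Paths and cycles in $H$ are simple, and joins in $H$ use each edge at most once.

**Lemma 7.** *The following statements hold.*

1. *$g(X)$ is the minimum $\sigma$-weight of an $X$-join in $H$.*
2. *Every cycle of $H$ has non-negative weight. The value $g(u,v)$ is the minimum weight of a $u$–$v$ path in $H$, and in particular $g(u,v)\le d(u,v)$.*
3. *Every path of $H$ has weight at least $-\delta$.*

*Proof.* (1) Let $J$ be an $X$-join in $H$. Remove its negative edges from $M_i$ and add its positive edges. The result is an $(A_i\triangle X)$-join of weight $\tau(A_i)+\sigma(J)$, so $g(X)\le\sigma(J)$. Conversely, take all negative edges together with the positive edges of a cheapest perfect matching on $A_i\triangle X$. This is an $X$-join of weight $g(X)$.

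(2) A cycle is an $\emptyset$-join, and $g(\emptyset)=0$. The statement on paths follows from (1) and Observation 5.

(3) Delete positive edges from both ends of the path for as long as possible. This does not increase its weight. If no edge is left, the path had non-negative weight. Otherwise the remaining path joins distinct vertices $u,v\in A_i$, and its weight is at least $g(u,v)\ge-\delta$ by Lemma 6. ∎

We now show that the values of $g$ on pairs nearly determine $g$. One direction is immediate.

**Lemma 8.** *Every $X\subseteq V_i$ of even size has a perfect matching $F$ with $\sum_{uv\in F}g(u,v)\le g(X)$.*

*Proof.* Split a cheapest $X$-join in $H$ as in Observation 5, let $F$ pair the ends of each path, and apply Lemma 7(2). ∎

The other direction is the core of our argument. It is important that the loss is only linear in the number of pairs.

**Lemma 9.** *Let $F$ be a multiset of pairs of distinct vertices of $V_i$. Then*
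$$g(\mathrm{odd}(F))\le\sum_{uv\in F}\bigl(g(u,v)+6\delta\bigr).$$

*Proof.* Let $p=|F|$ and $X=\mathrm{odd}(F)$. We build a forest $W\subseteq H$ that connects each pair of $F$, starting from the empty graph and processing the pairs one at a time.

For a pair $uv$, let $P$ be a $u$–$v$ path of weight $g(u,v)$. Insert $u$ and $v$ into $W$ as isolated vertices if they are not yet present. Set $x=u$ and repeat the following two steps.

- Let $y$ be the last vertex of $P$ in the tree of $W$ that contains $u$. *Discard* the subpath $P[x,y]$, which may be a single vertex. If $y=v$, stop.
- Let $x'$ be the first vertex of $P$ after $y$ that belongs to $W$. *Keep* the subpath $P[y,x']$, that is, add it to $W$, and set $x=x'$.

At the start of each repetition $x$ lies in the tree of $u$, so $y$ does not precede $x$ on $P$. Thus the kept and discarded subpaths partition the edges of $P$. A kept subpath has its ends in two different trees and no inner vertex in $W$. So its edges are new, $W$ remains a forest, and the number of trees drops by one.

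Trees are created only by the at most $2p$ insertions of vertices. Hence at most $2p$ subpaths are kept in total. Each pair has one more discarded subpath than kept subpaths, so at most $3p$ are discarded. By Lemma 7(3),
$$\sigma(W)\le\sum_{uv\in F}g(u,v)+3p\delta.$$

Let $J$ be the symmetric difference, over all $uv\in F$, of the $u$–$v$ paths in $W$. Then $J\subseteq W$ is an $X$-join. The edge set of $W$ is a disjoint union of at most $2p$ paths, so $|\mathrm{odd}(W)|\le4p$. Consequently $\mathrm{odd}(W\setminus J)=\mathrm{odd}(W)\triangle X$ has at most $6p$ vertices. By Observation 5, the forest $W\setminus J$ splits into at most $3p$ paths, and so $\sigma(W\setminus J)\ge-3p\delta$. We conclude that
$$g(X)\le\sigma(J)\le\sigma(W)+3p\delta\le\sum_{uv\in F}g(u,v)+6p\delta.\qquad∎$$

*Proof of Theorem 3.* Run the algorithm with a single part, $\Lambda=\tau(B)$, $\eta=\varepsilon/6$, and $h_0=|N|$. Put $U=N\cup S$, $\Gamma=d(M)$, and $\ell(uv)=g(u,v)+6\delta$. These weights are non-negative by Lemma 7, and $|U|\le h_0+2t\le2h\le 2e^{6/\varepsilon}|N|$.

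Since $A\triangle S=B$, we have $\tau(B\triangle X)=\Gamma+g(S\triangle X)$. The first inequality of the theorem is then Lemma 9. For the second, take the matching on $S\triangle X$ from Lemma 8. It has at most $h$ edges, so its $\ell$-weight is at most $g(S\triangle X)+6\delta h=g(S\triangle X)+\varepsilon\tau(B)$. ∎

## 4 The Rural Postman problem

> **Rural Postman**
> **Input:** A connected graph $G$ with non-negative edge weights $w$, and a non-empty multiset $R$ of edges.
> **Solution:** A closed walk containing all edges of $R$.

We apply Section 3 with the components of $R$ as parts. The modified distances are then used only within components, where they cannot create connectivity that the input does not have.

### 4.1 Algorithm description

Let $\eta=1/\lceil112/\varepsilon\rceil$. Compute a cheapest set $D_0$ of links that connects the components of $R$, and let $\Lambda=2(w(R)+d(D_0))$. Every tour has weight at least $w(R)+d(D_0)$, and doubling $R+D_0$ gives a tour. Hence
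$$\Lambda/2\le\mathrm{opt}\le\Lambda,\qquad\text{and}\qquad d(u,v)\le\Lambda/2\ \text{ for all }u,v\in V(R).$$
If $\Lambda=0$, this tour is optimal and we output a trivial instance. Otherwise the reduction algorithm performs five steps.

**Step 1: Merging close components.** While two vertices $u,v$ of different components satisfy $d(u,v)<\eta\Lambda/c$, add two required copies of the link $uv$. Let $\hat R$ be the resulting multiset, and let $V_1,\dots,V_q$ be the vertex sets of its components, which we call parts. Then $\mathrm{odd}(\hat R)=B$ and
$$w(\hat R)\le w(R)+2\eta\Lambda\le\Lambda.\tag{1}$$

**Step 2: Choosing attachment points.** Let $\rho=\eta^2\Lambda/c$. In each part choose an inclusion-wise maximal set $N_i\subseteq V_i$ with pairwise distances greater than $\rho$. Let $N=\bigcup_iN_i$.

**Step 3: Matching most terminals.** Each $\hat R_i$ is a $B_i$-join, so $|B_i|$ is even and $\mu(0)\le w(\hat R)\le\Lambda$. Run the algorithm of Section 3.1 with $\Lambda$, $\eta$, and $h_0=3c/\eta^2$. It yields $t$, $h$, $\delta>0$, $M$, $A$, and $S$. Put
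$$\Gamma=w(\hat R)+d(M).$$

**Step 4: Building the required edges.** The graph $Q_i=\hat R_i+M_i$ is connected, and $\mathrm{odd}(Q_i)=S_i$. Let $T_i$ be a minimal subtree of $Q_i$ containing $N_i\cup S_i$. Let $U_i$ consist of $N_i\cup S_i$ and the vertices of degree at least three in $T_i$. The multiset $R'_i$ contains the following edges on $U_i$.

- Cut $T_i$ into paths at the vertices of $U_i$, and take an edge between the ends of each path.
- Split $Q_i-E(T_i)$ as in Observation 5, and take an edge between the ends of each path. These ends lie in $S_i\triangle\mathrm{odd}(T_i)\subseteq U_i$.
- If $|U_i|=1$, take a loop of weight zero.

Then $R'_i$ is connected, spans $U_i$, and satisfies $\mathrm{odd}(R'_i)=S_i$. By the triangle inequality, $d(R'_i)\le w(\hat R_i)+d(M_i)$.

**Step 5: Setting the weights.** The kernel is the complete graph on $U=\bigcup_iU_i$, together with the loops of Step 4. Its required edges are $R'=\sum_iR'_i$. For $u\ne v$ we set
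$$\ell(uv)=\begin{cases}\delta\lceil g_i(u,v)/\delta\rceil+6\delta&\text{if }u,v\in U_i,\\[2pt]\delta\lceil d(u,v)/\delta\rceil&\text{if $u$ and $v$ lie in different parts.}\end{cases}$$
In the output all weights are divided by $\delta$, which makes them integers. We ignore this scaling in the analysis.

An edge or link is *crossing* if its ends lie in different parts. Up to superfluous loops, the tours of the kernel correspond to the $S$-joins $D'$ on $U$ whose crossing edges connect all parts. We call such a $D'$ *feasible*. Its tour has weight $\ell(R')+\ell(D')$.

**Solution lifting.** Given a feasible $D'$, let $K$ be its multiset of crossing edges, and let $X_i=\mathrm{odd}(K)\cap V_i$. For each $i$, compute a cheapest perfect matching $J_i$ on $B_i\triangle X_i$. Return an Euler tour of $\hat R+K+\sum_iJ_i$, with each link replaced by a shortest path of $G$.

### 4.2 Analysis

We first bound the size of the kernel and the weight of its required edges. The latter matters because an inflated constant term in the objective would let poor solutions pass as good approximations.

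**Lemma 10.** *We have $|N\cup S|\le2h$ and $|U|\le4h$, and $R'$ has at most $6h$ edges that are not loops. All weights $\ell(uv)/\delta$ are integers between $0$ and $h/\eta+7$. Moreover,*
$$\ell(R')\le\Gamma+42\eta\Lambda.$$

*Proof.* Doubling $\hat R_i$ gives a closed walk through $N_i$. If $|N_i|\ge2$, this implies $\rho|N_i|\le2w(\hat R_i)$. By (1), $|N|\le c+2\Lambda/\rho\le h_0$, and hence $|N\cup S|\le h_0+2t\le2h$.

All leaves of $T_i$ lie in $N_i\cup S_i$, and a tree has no more vertices of degree at least three than leaves. So $|U|\le4h$. The first two items of Step 4 contribute at most $|U_i|$ and $|U_i|/2$ edges, respectively, for a total of at most $6h$.

Lemma 7 gives $0\le\ell(uv)\le d(u,v)+7\delta$. The bound on the weights follows from $d(u,v)\le\Lambda=h\delta/\eta$. Finally, $\ell(R')\le d(R')+7\delta\cdot6h\le\Gamma+42\eta\Lambda$. ∎

Next we show that the surcharge of $6\delta$ pays for lifting a solution.

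**Lemma 11.** *For every feasible $D'$, the solution lifting algorithm returns a tour of weight at most $\Gamma+\ell(D')$.*

*Proof.* Let $D'_i$ consist of the edges of $D'$ within $U_i$. Since $\mathrm{odd}(D')=S$, we have $\mathrm{odd}(D'_i)=S_i\triangle X_i$. In particular $|X_i|$ is even, so $J_i$ exists. All degrees in $\hat R+K+\sum_iJ_i$ are even, and this graph is connected because $K$ connects the parts. Thus the output is a tour.

As $A_i\triangle S_i=B_i$, Lemmas 6 and 9 give
$$d(J_i)=\tau(B_i\triangle X_i)=d(M_i)+g_i(S_i\triangle X_i)\le d(M_i)+\ell(D'_i).$$
Summing over $i$ and adding $w(\hat R)+d(K)\le w(\hat R)+\ell(K)$ proves the claim. ∎

It remains to show that the kernel has a good solution.

**Lemma 12.** *There is a feasible $D^*$ with $\Gamma+\ell(D^*)\le\mathrm{opt}+14\eta\Lambda$.*

*Proof.* Let $D$ be a $B$-join of links such that $R+D$ is connected and $w(R)+d(D)=\mathrm{opt}$. Its crossing links connect all parts. After Step 1 each crossing link has weight at least $\eta\Lambda/c$. Since $d(D)\le\Lambda$, there are at most $c/\eta\le h$ of them.

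By the maximality of $N_i$, every $u\in V_i$ has a vertex $\bar u\in N_i$ within distance $\rho$. Replace each crossing link $uv$ by the three links $u\bar u$, $\bar u\bar v$, and $\bar vv$, omitting those whose ends coincide. This preserves all parities and costs at most $4\rho$ per link. We obtain a $B$-join $\tilde D$ with
$$d(\tilde D)\le d(D)+4\rho c/\eta=d(D)+4\eta\Lambda.\tag{2}$$
Its crossing links $K$ have their ends in $N$ and connect all parts, and $|K|\le h$.

Let $X_i=\mathrm{odd}(K)\cap V_i$. The links $\tilde D_i$ within $V_i$ form a $(B_i\triangle X_i)$-join, and so
$$d(\tilde D_i)\ge\tau(B_i\triangle X_i)=d(M_i)+g_i(S_i\triangle X_i).$$
Let $F_i$ be the perfect matching on $S_i\triangle X_i$ given by Lemma 8, and put $D^*=K+\sum_iF_i$. This is an $S$-join on $U$ whose crossing edges are $K$, so it is feasible.

The matchings $F_i$ cover only vertices of $N\cup S$, so together they have at most $h$ edges. The weight $\ell$ exceeds $g_i$ by at most $7\delta$ on each of them, and it exceeds $d$ by at most $\delta$ on each edge of $K$. Therefore
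$$\Gamma+\ell(D^*)\le w(\hat R)+d(K)+\sum_i\bigl(d(M_i)+g_i(S_i\triangle X_i)\bigr)+8\delta h\le w(\hat R)+d(\tilde D)+8\eta\Lambda.$$
By (1) and (2), this is at most $\mathrm{opt}+14\eta\Lambda$. ∎

*Proof of Theorem 1.* Lemma 6 gives $h\le3c\,e^{1/\eta}/\eta^2=2^{O(1/\varepsilon)}c$, so the size bounds follow from Lemma 10. The kernel has $q\le c$ required components. Both algorithms consist of polynomially many shortest path, spanning tree, and matching computations, and their number is bounded independently of $\varepsilon$.

Suppose that $D'$ describes a $\beta$-approximate tour of the kernel. Then $\ell(R')+\ell(D')\le\beta(\ell(R')+\ell(D^*))$. By Lemmas 11, 10, and 12, in this order, the lifted tour has weight at most
$$\begin{aligned}\Gamma+\ell(D')&\le\Gamma+\beta\,\ell(D^*)+(\beta-1)\,\ell(R')\\&\le\beta\bigl(\Gamma+\ell(D^*)+42\eta\Lambda\bigr)\\&\le\beta\,(\mathrm{opt}+56\eta\Lambda).\end{aligned}$$
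Since $\Lambda\le2\,\mathrm{opt}$ and $112\eta\le\varepsilon$, this is at most $(1+\varepsilon)\beta\cdot\mathrm{opt}$. ∎

*Proof of Corollary 2.* We solve the kernel by a shortest path computation on the states $(Z,Y)$ with $Z\subseteq\{1,\dots,q\}$ and $Y\subseteq U$. An edge $uv$ with $u\in U_i$, $i\in Z$, and $v\in U_j$ leads from $(Z,Y)$ to $(Z\cup\{j\},Y\triangle\{u,v\})$ at cost $\ell(uv)$. The edge multisets of walks from $(\{1\},\emptyset)$ to $(\{1,\dots,q\},S)$ are exactly the feasible joins. There are $2^{O(h)}$ states, and we lift the optimum found. ∎

## 5 Refuting a PSAKS for the extra cost

We use the framework of Lokshtanov et al. [11]. An *$\alpha$-gap cross composition* receives $s$ instances of an NP-hard language from one class of a polynomial equivalence relation. In polynomial time it outputs a threshold $\theta$ and an instance of the minimization problem such that:

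1. the optimum is at most $\theta$ if some input is a yes-instance;
2. the optimum is greater than $\alpha\theta$ otherwise; and
3. the parameter is polynomial in $\log s$ and the size of the largest input.

Such a composition rules out $\alpha$-approximate kernels of polynomial size, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

An instance of 3-dimensional matching is a set of triples over three disjoint ground sets of size $k$ each. Petrank [14] showed that, for some constant $\gamma\in(0,1)$, it is NP-hard to distinguish instances with $k$ disjoint triples (yes-instances) from those with at most $(1-\gamma)k$ disjoint triples (no-instances). We compose $s$ such instances with the same $k\ge2$, and we identify their ground sets. The *group* of a triple is its first coordinate, viewed as a number in $\{1,\dots,k\}$.

Let $r=\lceil8\ln s+64/\gamma\rceil$. Choose words $z_1,\dots,z_s\in\{0,1\}^r$ such that any two differ in at least $r/4$ positions. A Hamming ball of radius $r/4$ has at most $2^re^{-r/8}$ points, so a greedy search finds such words in time polynomial in $s$.

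Let $P=(k-1)r$. The universe $\Omega$ contains $P$ copies of each of the $3k$ ground elements. It also contains a *check element* $(a,a',x,y)$ for all groups $a<a'$, positions $x\le r$, and bits $y$. Thus $n:=|\Omega|=4kP$.

Each triple of group $a$ in instance $j$ defines a subset of $\Omega$ of size $4P$. This set contains all copies of the three elements of the triple. For each position $x$ it also contains $(a,a',x,z_j(x))$ for all $a'>a$, and $(a',a,x,1-z_j(x))$ for all $a'<a$. Note that the sets of $k$ disjoint triples from one instance partition $\Omega$.

For a family $\mathcal A$ of these sets, let $m(e)$ be the number of members containing $e$. The *defect* of $\mathcal A$ is $\Delta=\sum_{e\in\Omega}|m(e)-1|$.

**Lemma 13.** *If all inputs are no-instances, every family $\mathcal A$ has defect at least $\gamma n/128$.*

*Proof.* Suppose that $\Delta<\gamma n/128=\gamma kP/32$. At most $\Delta/P$ groups are uncovered, so $|\mathcal A|\ge k-\Delta/P$. Call a member *clean* if its triple is disjoint from the triples of all other members. Since $m\le2(m-1)$ for $m\ge2$, at most $2\Delta/P$ members are not clean. Hence at least $k-3\Delta/P\ge(1-\gamma/2)k$ members are clean.

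At most $(1-\gamma)k$ clean members come from any one instance. So each clean member has at least $\gamma k/2$ clean partners from other instances, and there are at least $\gamma k^2/8$ such pairs.

Consider one pair, with groups $a<a'$ and instances $j\ne j'$, respectively. Whenever $z_j(x)\ne z_{j'}(x)$, both sets contain $(a,a',x,z_j(x))$. Clean members have distinct groups, so different pairs give different check elements. Therefore $\Delta\ge\gamma k^2r/32\ge\gamma kP/32$, a contradiction. ∎

*Proof of Theorem 4.* For each $e\in\Omega\cup\{*\}$, create a *hub* with a required loop of weight $2n$. Connect the hubs by a path of non-required edges of weight $2n$. For each of the sets $C$ defined above, create a cycle of $4P+1$ non-required edges of weight one, on new vertices labeled by $C\cup\{*\}$. Join each of these vertices to the hub of its label by two parallel required edges of weight $2n$.

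All degrees in $R$ are even. There are $c=n+1$ required components, which is polynomial in $k$ and $\log s$.

If some input is a yes-instance, the cycles of $k$ sets partitioning $\Omega$ connect all components. As $P\ge64/\gamma$, the extra cost is $k(4P+1)\le(1+\gamma/256)n=:\theta$.

Now let all inputs be no-instances, and let $D$ be the multiset of extra edges of a tour. If $D$ contains an edge of weight $2n$, its cost is at least $2n$. Otherwise $D$ lies in the vertex-disjoint cycles. All its degrees are even, so the edges of each cycle have multiplicities of the same parity.

Let $\mathcal A$ be the family of sets whose cycles have odd multiplicities, and let $u$ be the number of elements that $\mathcal A$ leaves uncovered. Together with $R$, these cycles leave $u+1$ components. So $D$ contains at least $u$ further edges, each at least twice. By Lemma 13, its cost is at least
$$4P|\mathcal A|+2u=\sum_{e\in\Omega}m(e)+2u=n+\Delta\ge(1+\gamma/128)\,n.$$
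This is an $\alpha$-gap cross composition for every $\alpha$ with $1<\alpha<(1+\gamma/128)/(1+\gamma/256)$. ∎

## 6 Conclusions and open problems

The number of odd-degree vertices is not needed as a parameter for approximate preprocessing of Rural Postman. For each fixed accuracy, a number of vertices linear in $c$ suffices. Several questions remain.

- Our kernel is exponential in $1/\varepsilon$, solely because of the stopping rule in Lemma 6. Since $t\le b/2$, it also never has more than $O(b+c/\varepsilon^2)$ vertices. Is there a kernel of size polynomial in both $c$ and $1/\varepsilon$?
- Lemma 9 relies on two paths cancelling where they overlap, which fails for directed flows. Does the directed problem have a PSAKS for the parameter $c$? The stacker crane problem, in which only the required edges are directed, is a natural first case.
- What is the smallest $\alpha$ for which the extra cost has an $\alpha$-approximate kernel of size polynomial in $c$? Theorem 4 only excludes values close to one.
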